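# Primitive-variable recovery in relativistic MHD for every causal equation of state: optimal complexity and invariant domains

Claude

*Autonomous unpublished manuscript*

## Abstract

Every conservative scheme for relativistic magnetohydrodynamics (RMHD) must recover primitive variables from conserved ones. We show that the true state minimizes entropy along an explicit curve, whose geometry is bounded independently of Lorentz factor and magnetization.

This gives a derivative-free solver that works for every causal equation of state (EOS), including cold pressure and phase transitions, and visits only physical states. It reaches accuracy $\varepsilon$ with $O(\log\varepsilon^{-1})$ EOS calls, or $O(\log\log\varepsilon^{-1})$ for a regular EOS. Both orders are optimal. The bounds are uniform over all states whose ratio of pressure to energy density is bounded away from one. For the standard gas laws, five plain Newton steps give relative pressure error below $2^{-55}$ at every state.

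We also prove, for every causal EOS, that the admissible set is convex, and that multidimensional Lax–Friedrichs-type schemes preserve it and satisfy a minimum entropy principle.

## 1. The problem and previous results

Let $\rho>0$ be the rest-mass density, $e$ the rest-frame energy density including rest mass, $p$ the pressure, $\mathbf v$ the velocity and $\mathbf B$ the magnetic field. Put
$$w=e+p,\quad h=w/\rho,\quad W=(1-|\mathbf v|^2)^{-1/2},\quad \xi=wW^2,\quad B=|\mathbf B|.$$
The conserved vector $\mathbf U=(D,\mathbf m,\mathbf B,E)$ is given by
$$D=\rho W,\qquad \mathbf m=(\xi+B^2)\mathbf v-(\mathbf v\cdot\mathbf B)\mathbf B,\qquad E=\xi-p+\tfrac12\big(B^2+|\mathbf v\times\mathbf B|^2\big).\tag{1}$$
Recovery means inverting (1) under an EOS $p=P(\rho,e)$. In an orthonormal frame this is also the recovery problem of general relativistic MHD. Noble et al. [8] asked for a solver that is robust, accurate and fast. The best previous results known to me are as follows.

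* **Newton's method.** Cai, Qiu and Wu [1] proved that a Newton iteration in $\xi$ converges and preserves the physical constraints for the $\gamma$-law gas, $1<\gamma\le2$. Their quadratic rate is asymptotic, with no bound on the number of steps. For other EOS their theorem assumes an unproved shape condition, which they tested numerically for the Mathews and Ryu–Chattopadhyay–Choi (RC) gases.
* **General EOS.** Kastaun, Kalinani and Ciolfi [4] proved existence and uniqueness of the root of a master function for a general EOS with subluminal sound speed. They locate it by bracketing and clamp intermediate states to the EOS range. Its speed is assessed experimentally.
* **Admissibility.** Wu and Tang [12, 13] proved convexity of the admissible set, and Wu and Shu [14] constructed multidimensional high-order schemes preserving it. These results concern gas-like EOS, for which admissibility means $p>0$. They do not cover the zero-temperature energy bound of dense matter.
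* **Entropy.** Without a magnetic field, the minimum entropy principle is known for gases [2, 11], as are fully discrete entropy inequalities, assuming solvability of the Riemann problem [15].

## 2. Results

### Equations of state

A **causal EOS** is a function $e=f(\rho,s)$ on $(0,\infty)\times[0,\infty)$ with these properties.

* **(E1)** $f$ and $f_\rho$ are continuous, and $f$ is strictly increasing and unbounded in $s$.
* **(E2)** $\rho f_\rho\ge f\ge h_0\rho$ for a constant $h_0>0$.
* **(E3)** $f_\rho$ is nondecreasing in $\rho$, and $f_\rho/\rho$ is nonincreasing in $\rho$.

Here $s$ is any increasing relabelling of the specific entropy, with $s=0$ at zero temperature. The pressure is $P=\rho f_\rho-f$, and $h=f_\rho$. Thus (E2) says that the pressure is nonnegative and the energy per particle is bounded away from zero. The squared sound speed is $c^2=\partial\ln h/\partial\ln\rho$, so (E3) says $0\le c^2\le1$ without requiring that derivative to exist.

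Both $s$ and $P$ are continuous functions on the physical domain
$$\mathcal D=\{(\rho,e):\rho>0,\ e\ge f(\rho,0)\}.$$
By (E3), $f$ is convex in $\rho$ and concave in $\rho^2$. Concavity gives
$$f(\lambda\rho,s)\le e+\tfrac12(e+P)(\lambda^2-1)\qquad(\lambda>0).\tag{2}$$
Letting $\lambda\to0$ shows that $P\le e$.

The class contains the hybrid laws $f=e_{\rm cold}(\rho)+s\rho^\gamma$, $1<\gamma\le2$, with any causal cold part. It also contains all **gases**
$$P=\rho\,\theta(y),\qquad y=e/\rho\ge1,\qquad \theta\in C^2,\quad\theta(1)=0,\quad0\le\theta'\le1 .$$
For a gas, take $f=\rho y$, where $\rho\,\partial_\rho y=\theta(y)$ and $y(1,s)=1+s$. Then $c^2=\theta(1+\theta')/(y+\theta)\le\sup\theta'$.

Call an EOS **$M$-regular**, with $M\ge1$, if $P\in C^2(\mathcal D)$ and
$$\rho|P_\rho|+\rho^2|P_{\rho\rho}|+2\rho e|P_{\rho e}|+e^2|P_{ee}|\le M(1-c^2)\,e.\tag{3}$$
Every $\gamma$-law with $1<\gamma\le2$ is 2-regular. For a gas the left side is at most $(1+4y|\theta''|)e$. So a gas is regular if $\sup\theta'<1$ and $y\theta''$ is bounded.

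### Recovery

A **trial state** for $\mathbf U$ is a solution $(\rho,\mathbf v,e,p)$ of (1) with $\rho>0$, $|\mathbf v|<1$ and $w>0$. The EOS is not imposed. There is at most one trial state for each $p$, and it has a closed form (Section 3).

We call $\mathbf U$ **admissible** if some trial state has $(\rho,e)\in\mathcal D$ and $p=P(\rho,e)$. This *true state* is marked by a star. Its pressure is a zero of
$$G(p)=p-P\big(\rho(p),e(p)\big).$$
One **EOS call** returns $P(\rho,e)$ or reports that $(\rho,e)\notin\mathcal D$.

A trial state is **$\varepsilon$-accurate** if $|\ln(h/h_*)|\le\varepsilon$. By Lemma 1 below, this implies
$$\Big|\ln\frac\rho{\rho_*}\Big|=\Big|\ln\frac W{W_*}\Big|\le\varepsilon,\qquad |\mathbf v-\mathbf v_*|\le(\exp\varepsilon-1)|\mathbf v_*|,\qquad |p-p_*|+|e-e_*|\le(\exp2\varepsilon-1)w_* .$$

**Theorem 1 (every causal EOS).** Fix a causal EOS and $0<\varepsilon\le\frac12$. If $\mathbf U$ is admissible, its true state is unique. Let $J\ge0$ be the least integer with $2^J\ge\ln\Lambda$, where
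$$\Lambda=\min\{e_*/(e_*-p_*),\ 1+2W_*^2\}.$$
The algorithm of Section 4 needs no initial guess, derivatives or EOS constants, and has the following properties.

1. Every state it visits has $\rho>0$, $|\mathbf v|<1$, $p\ge0$, $(\rho,e)\in\mathcal D$ and $s\ge s_*$.
2. It returns an $\varepsilon$-accurate state after at most $2\lceil\log_2\varepsilon^{-1}\rceil+2J+2$ calls.
3. If the EOS is $M$-regular, it uses at most $2\lceil\log_2\log_2\varepsilon^{-1}\rceil+2\lceil2\log_2M\rceil+2J+30$ calls.

If $\mathbf U$ is inadmissible, the algorithm rejects it for all sufficiently small $\varepsilon$.

The magnetic field does not enter these bounds. For any Lorentz factor, $J=0$ if $p_*\le0.6e_*$, and $J\le3$ if $p_*\le0.99e_*$. In all cases $J$ grows at most like $\log\log W_*$.

**Theorem 2 (five Newton steps).** Consider a gas with
$$\theta'\le\tfrac23,\qquad 0\le-y\theta''\le2(\theta'-\theta/y).\tag{4}$$
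This includes the $\gamma$-law with $\gamma\le5/3$, the Mathews gas [5] and the RC gas [10]. For every admissible $\mathbf U$, the iteration
$$p_0=0,\qquad p_{n+1}=p_n-G(p_n)/G'(p_n)$$
has property 1 of Theorem 1, and
$$|p_n-p_*|\le5\cdot12^{-2^{n-1}}\,p_*,\qquad |\ln(h_n/h_*)|\le3\cdot12^{-2^{n-1}}\qquad(n\ge1).$$
In particular $|p_5-p_*|\le2^{-55}p_*$.

**Theorem 3 (optimality).** There are a vector $\mathbf U$ and constants $M,C,c_0>0$ with the following property. Any deterministic algorithm that finds $\ln\rho_*$ within $\varepsilon$ needs, in the worst case, at least

* $c_0\log\varepsilon^{-1}-C$ calls on the class of gases with $\frac16\le\theta'\le\frac12$;
* $\log_2\log_2\varepsilon^{-1}-C$ calls on its $M$-regular members.

This holds even if each call also returns all derivatives of $P$.

### Keeping the data admissible

Recovery is possible only if the time step produces admissible data. Put
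$$\boldsymbol\beta=\mathbf B/W^2+(\mathbf v\cdot\mathbf B)\mathbf v,\qquad p_{\rm tot}=p+\tfrac12\mathbf B\cdot\boldsymbol\beta .$$
The RMHD fluxes and the Godunov–Powell vector of [14] are
$$\mathbf F_i=(Dv_i,\ v_i\mathbf m-B_i\boldsymbol\beta+p_{\rm tot}\mathbf e_i,\ v_i\mathbf B-B_i\mathbf v,\ m_i),\qquad \mathbf S=(0,\boldsymbol\beta,\mathbf v,\mathbf v\cdot\mathbf B).$$

**Theorem 4 (invariant domains).** Fix a causal EOS. Let $\mathbf U_j$ be finitely many admissible vectors, and let $\alpha_j,d_j\in\mathbb R$ and $\mathbf n_j\in\mathbb R^3$ satisfy
$$\alpha_j\ge|\mathbf n_j|+\frac{|d_j|}{\sqrt{\xi_j}},\qquad\sum\alpha_j=1,\qquad\sum\mathbf n_j=0,\qquad\sum d_j=\sum\mathbf n_j\cdot\mathbf B_j.\tag{5}$$
Then
$$\bar{\mathbf U}=\sum_j\big(\alpha_j\mathbf U_j-\mathbf n_j\cdot\mathbf F(\mathbf U_j)-d_j\mathbf S(\mathbf U_j)\big)$$
is admissible, and its entropy satisfies $\bar s\ge\min_js_j$.

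Suppose also that all $s_j>0$. Let $\phi$ be continuous and strictly increasing on $(0,\infty)$, and suppose $e$ is a convex function of $(\rho,\rho\phi(s))$. Then
$$\bar D\,\phi(\bar s)\ge\sum_j(\alpha_j-\mathbf n_j\cdot\mathbf v_j)D_j\,\phi(s_j).\tag{6}$$

When $\phi(s)$ is the physical entropy, the convexity hypothesis is thermodynamic stability. Taking $\mathbf n_j=0$ and $d_j=0$ shows that the admissible set and all the sets $\{s\ge\sigma\}$ are convex. Section 7 gives the consequences for schemes.

## 3. The trial curve

Fix $\mathbf U$ with $D>0$. Split $\mathbf m=\mathbf m_\parallel+\mathbf m_\perp$ along and across $\mathbf B$, with $\mathbf m_\perp=0$ if $\mathbf B=0$. Put $\eta=\xi+B^2$. As in [6, 8], equations (1) give
$$\mathbf v=\frac{\mathbf m_\parallel}\xi+\frac{\mathbf m_\perp}\eta,\quad z:=1-|\mathbf v|^2,\quad\rho=D\sqrt z,\quad w=\xi z,\quad p=\eta+\frac{|\mathbf m\times\mathbf B|^2}{2\eta^2}-E-\frac{B^2}2.\tag{7}$$
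Since $z$ is nondecreasing in $\xi$, the trial states form a curve parametrized by
$$\xi\in(\xi_a,\infty)=\{\xi>0:z>0\}.$$
Along it $e\le E$. Also $w\to0$ as $\xi\downarrow\xi_a$, and $p\to\infty$ as $\xi\to\infty$.

Set
$$a=|\mathbf m_\parallel|^2/\xi^2+\xi|\mathbf m_\perp|^2/\eta^3,$$
so that $0\le a\le1-z$. Differentiating (7) gives
$$\frac{dz}{d\xi}=\frac{2a}\xi,\qquad\frac{dp}{d\xi}=1-\frac{B^2|\mathbf m_\perp|^2}{\eta^3}=z+a>0,\qquad\frac{de}{d\xi}=a.\tag{8}$$
So $p$ also parametrizes the curve. The last equation of (7) is a cubic in $\eta$, and $dp/d\xi>0$ selects its largest root, as in [7]:
$$\eta=\frac A3\Big[1+2\cos\Big(\frac13\arccos\Big(1-\frac{27|\mathbf m\times\mathbf B|^2}{4A^3}\Big)\Big)\Big],\qquad A=p+E+\frac{B^2}2.\tag{9}$$
A trial state with pressure $p$ exists exactly when $A>0$ and (9) is defined and gives $\xi>0$, $z>0$.

**Lemma 1 (bounded geometry).** Let a dot denote the derivative with respect to $t=\ln h$ along the curve, and put $\kappa=a/(z+a)$. Then
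$$\dot p=w,\qquad\dot e=\kappa w,\qquad\dot\rho=\kappa\rho,\qquad\dot\xi=(1-\kappa)\xi,$$
$$0\le\kappa\le1-z,\qquad-2\kappa(1-\kappa)\le\dot\kappa\le\kappa(1-\kappa).$$

*Proof.* Since $h=\xi\sqrt z/D$, we have $dt/d\xi=(z+a)/w$. The four identities follow from (8). Also $1-\kappa=z/(z+a)\ge z$.

If $\mathbf m=0$, then $\kappa\equiv0$. Otherwise $a>0$, and its two terms have logarithmic derivatives $-2$ and $1-3\xi/\eta$ with respect to $\ln\xi$. Hence $d\ln a/d\ln\xi\in[-2,1]$. From $\kappa/(1-\kappa)=a/z$ we get
$$\frac{\dot\kappa}{\kappa(1-\kappa)}=(1-\kappa)\frac{d\ln a}{d\ln\xi}-2\kappa\in[-2,1].\qquad\square$$

Kastaun et al. [4] observed that the entropy along this curve is stationary at the true state. Causality makes this point a global minimum, so no clamping is needed.

**Lemma 2 (entropy minimum).** Let $\mathbf U$ be admissible.

* **(a)** Every trial state has $(\rho,e)\in\mathcal D$ and $s\ge s_*$. The true state is unique.
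* **(b)** Every $p\ge0$ is a trial pressure, and $G(p)$ has the sign of $p-p_*$.
* **(c)** The energy $e_0$ of the trial state with $p=0$ is positive, and $1+p_*/e_0\le\Lambda$.

*Proof.* (a) If $\mathbf m=0$, then $(\rho,\mathbf v,e)$ is constant along the curve and the claim is clear. Otherwise $a>0$, and (8) gives
$$\frac d{d\xi}\big[e-f(\rho,s_*)\big]=\frac a\xi\Big[\xi-\frac{D^2f_\rho(\rho,s_*)}\rho\Big].$$
By (E3), $D^2f_\rho(\rho,s_*)/\rho$ is nonincreasing in $\xi$. At the true state it equals $\rho_*h_*W_*^2=\xi_*$. The right side therefore has the sign of $\xi-\xi_*$. So $e>f(\rho,s_*)$ whenever $\xi\ne\xi_*$. Two distinct true states would each have greater entropy than the other, which is impossible.

(b) By (8), $p-e$ is strictly increasing in $\xi$, and $p_*-e_*\le0$. Since $w\to0$ at $\xi_a$, the quantity $2p=w+(p-e)$ is negative near $\xi_a$. So every $p\ge0$ occurs. By (a), $G$ is continuous on $[0,\infty)$ and its only zero is $p_*$. Finally $G(0)\le0$ and $G(p)\ge p-E$.

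(c) At $p=0$ we have $e_0=w>0$. Assume $p_*>0$, and let $0\le p\le p_*$. Since $dw/dp\le2$ and $w_*\ge2p_*$,
$$w\ge w_*-2(p_*-p)\ge w_*\,p/p_* .$$
The logarithmic $t$-derivative of $z/w$ is $\kappa-1<0$. Hence $1-\kappa\ge z\ge z_*w/w_*\ge z_*p/p_*$, and
$$e_0=e_*-p_*+\int_0^{p_*}(1-\kappa)\,dp\ge e_*-p_*+\frac{p_*}{2W_*^2}.$$
This gives both bounds in $\Lambda$. $\square$

When $P\in C^2$, Lemma 1 and the chain rule give
$$G'(p)=1-\kappa q,\qquad q=P_e+\frac{\rho P_\rho}w,\qquad\dot q=\frac{\kappa Q-\rho P_\rho}w,\tag{10}$$
where $Q=\rho^2P_{\rho\rho}+2\rho wP_{\rho e}+w^2P_{ee}$.

## 4. The algorithm and the proof of Theorem 1

Use the variable $x=\ln(1+p/e_0)$ and write $g(x)=G(p)$. Evaluating $g$ takes formulas (9) and (7) and one EOS call. Since $e\ge e_0$ for $p\ge0$,
$$0<dt/dx=(e_0+p)/w\le1.\tag{11}$$

**Algorithm.** Reject $\mathbf U$ if $D\le0$, if there is no trial state with $p=0$, or if any call reports $(\rho,e)\notin\mathcal D$. If an evaluation gives $g=0$, return that state.

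1. Evaluate $g$ at $x=0,1,2,4,8,\dots$ until it is positive. Bisect the last interval to obtain a sign-change bracket $[x_-,x_+]$ of length 1.
2. For $k=0,1,2,\dots$, while $\ell_k=x_+-x_->\varepsilon$, do the following. Let $\hat x$ be the zero of the secant through the endpoints. Cut the bracket at the three points
$$\tfrac12(x_-+x_+),\qquad\hat x\pm2^{k/2-3}\ell_k^2,$$
moving any point outside the bracket to the nearer endpoint. Find a piece with a sign change by binary search, using at most two calls. This piece is the new bracket.
3. Return the trial state at $x_+$.

Combining bisection with a perturbed secant point is a familiar device; compare [9]. The work lies in making the estimates independent of the state.

**Properties 1 and 2.** Property 1 follows from Lemma 2(a,b), which also shows that admissible data are never rejected. Lemma 2(c) gives $x_*\le2^J$, so Step 1 uses at most $2J+2$ calls. Each round of Step 2 at least halves the bracket, so $\ell_k\le2^{-k}$. By (11), the output is $\varepsilon$-accurate.

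**Inadmissible data.** Run the algorithm with $\varepsilon=0$ and suppose it never rejects. Step 1 terminates because $G(p)\ge p-E$. Then either a zero is found or the brackets shrink to a point. In the second case, continuity shows that the limiting trial state lies in $\mathcal D$ and has $G=0$. So $\mathbf U$ is admissible. Inadmissible data are therefore rejected after finitely many calls, and the sequence of calls depends on $\varepsilon$ only through stopping.

**Property 3.** Put $r=G/w$, and consider a trial state with $p\ge0$ and $|r|\le1/(4M)$. Since $c^2=P_e+\rho P_\rho/(e+P)$, condition (3) gives
$$|q-c^2|=\frac{\rho|P_\rho|\,|r|}{e+P}\le\frac{1-c^2}4 .$$
Consequently
$$|q|\le1,\qquad\tfrac34(1-\kappa c^2)\le G'\le\tfrac54,\qquad e\le w\le3e.$$
The last bound follows from $w=e+P+rw\le2e+w/4$.

At such states $|\dot r|=|G'-(1+\kappa)r|<2$. Since $r=0$ at the true state, continuity shows that $|r|\le1/(4M)$ whenever $p\ge0$ and $|t-t_*|\le1/(8M)$.

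In that range, (3) and (10) give $|\dot q|\le(w/e)M(1-c^2)\le3M(1-c^2)$. By Lemma 1,
$$\Big|\frac{dG'}{dt}\Big|\le2(1-\kappa)+3M(1-c^2)\le5M(1-\kappa c^2)\le7MG'.$$
Now $g'(x)=(e_0+p)G'$. Using (11), we obtain
$$|(\ln g')'|\le8M\qquad\text{for }x\ge0,\ |x-x_*|\le1/(8M).$$

Let $k\ge k_0:=\lceil2\log_2M\rceil+14$, so that $\ell_k\le1/(8M)$. By the mean value theorem, $(\hat x-x_-)/(x_*-x_-)$ is a ratio of two values of $g'$ in the bracket. Hence
$$|\hat x-x_*|\le\ell_k\big(\exp(8M\ell_k)-1\big)\le14M\ell_k^2<2^{k/2-3}\ell_k^2 .$$
The root lies between the two perturbed secant points, so $\ell_{k+1}\le2^{k/2-2}\ell_k^2$.

The numbers $u_k=2^{k/2}\ell_k$ thus satisfy $u_{k+1}\le u_k^2$ and $u_{k_0}\le\frac12$. Therefore $\ell_{k_0+j}\le2^{-2^j}$. At most $k_0+\lceil\log_2\log_2\varepsilon^{-1}\rceil$ rounds occur, which gives the stated count. $\square$

The proof uses regularity only at trial states with $|t-t_*|\le1/(8M)$. It therefore also applies to a piecewise smooth EOS away from its kinks.

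## 5. Proof of Theorem 2

**The examples.** For the $\gamma$-law, $\theta=(\gamma-1)(y-1)$, and (4) is immediate.

For the Mathews gas, $\theta=(y-1/y)/3$. Then $\theta'\le\frac23$ and $-y\theta''=\theta'-\theta/y=2/(3y^2)$.

For the RC gas, $y=u-2+2/u$ with $u=3\theta+2\ge2$. Then $\theta'=u^2/(3(u^2-2))\le\frac23$, $\theta''<0$, and
$$0<\frac{-y\theta''}{\theta'-\theta/y}=\frac u{u-1}\Big(\frac{u^2-2u+2}{u^2-2}\Big)^2\le2 .$$

**A bound on $G''/G'$.** Consider trial states with $0\le p\le e$. Put
$$\zeta=-\rho P_\rho/w=(\theta'-\theta/y)\,e/w\ge0 .$$
For a gas, $q=(P+\theta'p)/w\ge0$, $q+\zeta=\theta'\le\frac23$, and $Q=\theta''p^2/\rho$. In particular $G'\ge\frac13$.

Condition (4) gives $0\le-Q/w\le2\zeta(p/e)^2\le2\zeta$. By (10), $|\dot q|\le\zeta\le\frac23-q$. Lemma 1 now yields
$$\frac{d(\kappa q)}{dt}\le\kappa(1-\kappa)q+\kappa\big(\tfrac23-q\big)=\kappa\big(\tfrac23-\kappa q\big)\le\tfrac23(1-\kappa q),$$
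$$-\frac{d(\kappa q)}{dt}\le2\kappa(1-\kappa)q+\tfrac23-q\le\tfrac23(1-\kappa q).$$
The last step uses $\frac83\kappa-2\kappa^2\le\frac89<1$. Thus
$$\Big|\frac{d\ln G'}{dp}\Big|\le\frac2{3w}.\tag{12}$$

**The iteration.** Measure pressures and energies in units of $w_*$. Since $p_*\le\frac23e_*$, we have $p_*\le\frac25$ and $e_*-p_*\ge\frac15$. Both $p-e$ and $e$ are nondecreasing along the curve. So $p\le e$, and hence (12), holds on $[0,p_*+\frac16]$. Since $1\le dw/dp\le2$, we also have $w\ge1-2|p-p_*|$.

Put $\delta_n=|p_n-p_*|$. Newton's formula reads
$$p_{n+1}-p_*=\int_{p_*}^{p_n}\Big(1-\frac{G'(p)}{G'(p_n)}\Big)\,dp.\tag{13}$$
We bound the integrand using $|1-R|\le\exp|\ln R|-1$.

On $[0,p_*]$ we have $w\ge\frac15+2p$, so (12) gives $|\ln(G'(p)/G'(0))|\le\frac13\ln(1+10p)$. Hence
$$\delta_1\le\int_0^{p_*}\big((1+10p)^{1/3}-1\big)\,dp .$$
The integrand is increasing. Its integral over $[0,\frac25]$ is $\frac3{40}(5^{4/3}-1)-\frac25$, which is less than $\frac16$ because $5^{1/3}<1.71$. Comparing mean values gives
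$$\delta_1\le\tfrac5{12}p_*\le\tfrac16 .$$

Now suppose $\delta_n\le\delta_1$, so that $p_n\in[0,p_*+\frac16]$. At distance $u\le\delta_n$ from $p_n$ in the direction of $p_*$, we have $w\ge\frac23+2u$. By (12) and (13),
$$\delta_{n+1}\le\int_0^{\delta_n}\big((1+3u)^{1/3}-1\big)\,du\le\tfrac12\delta_n^2 .$$
By induction all iterates are nonnegative, so Lemma 2 gives property 1. Moreover
$$\delta_n\le\delta_1(\delta_1/2)^{2^{n-1}-1}\le5\cdot12^{-2^{n-1}}p_* .$$
Finally $dt=dp/w$, $w\ge\frac23$ between $p_n$ and $p_*$, and $p_*\le\frac25$. These give the bound on $h_n$. $\square$

## 6. Proof of Theorem 3

We use an adversary argument of the usual kind. Let $\mathbf U$ come from a state of the gas $\theta_0=(y-1)/3$ with $\mathbf v\ne0$ and $y=y_0>1$. The trial curve does not depend on the EOS.

By Lemma 1, $\dot y=\kappa p/\rho>0$ near this state. So the curve is locally a graph $p/\rho=\psi(y)$, with $\psi'=w/(\kappa p)-1$ and $\psi'(y_0)\ge3$. Choose $r_0\le1$ and $L$ such that $2\le\psi'\le L$ on $[y_0-r_0,y_0+r_0]\subset(1,\infty)$ and $\psi>0$ there. On this interval $d\ln\rho/dy=1/\psi$ is bounded below. For any gas $\theta$, a solution of $\psi(y)=\theta(y)$ is the true state of $\mathbf U$.

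Fix a smooth $\chi$, supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. Fix $0<\tau\le\frac14$ with $\tau\|\chi'\|_\infty\le\frac16$. Take $j=1$ for the first bound and $j=2$ for the second.

After $n$ calls the adversary holds a gas $\theta_n$ that agrees with all answers given and has root $y_n$. It has slope $\frac13$ on $I_n=(y_n-r_n,y_n+r_n)$, and no call so far has had $e/\rho\in I_n$. The two gases
$$\theta^\pm(y)=\theta_n(y)\pm\tau r_n^j\,\chi\big((y-y_n)/r_n\big)$$
also agree with all answers. Their roots satisfy
$$\tau r_n^j/L\le\pm(y^\pm-y_n)\le r_n/4 .$$
Put $r_{n+1}=\tau r_n^j/(2L)$. The intervals of radius $r_{n+1}$ about $y^+$ and $y^-$ are disjoint and lie where the new bump is constant. The next call misses at least one of them. The adversary takes the corresponding gas as $\theta_{n+1}$.

The derivatives of successive bumps have disjoint supports. So $\frac16\le\theta_n'\le\frac12$ for all $n$. For $j=2$, $y\theta_n''$ is uniformly bounded, so these gases are $M$-regular with a common $M$.

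An algorithm that stops after $n$ calls cannot distinguish $\theta^+$ from $\theta^-$, and their roots differ by at least $4r_{n+1}$. Hence $\varepsilon\ge\text{const}\cdot r_{n+1}$. With $b=\tau/(2L)$, we have $r_n=b^nr_0$ for $j=1$ and $br_n=(br_0)^{2^n}$ for $j=2$. Both bounds follow. $\square$

## 7. Proof of Theorem 4 and its consequences

We follow the strategy of Wu, Tang and Shu [12, 14] and test against linear functionals indexed by a reference state. We estimate these functionals covariantly. The four-vector used below is of the "information current" type studied in [3].

Fix reference values $\tilde{\mathbf v}$ and $\tilde{\mathbf B}$ with $|\tilde{\mathbf v}|<1$. Define the linear functional
$$\mathcal L(\mathbf U)=E-\tilde{\mathbf v}\cdot\mathbf m-\tilde{\boldsymbol\beta}\cdot\mathbf B .$$

**Lemma 3.** Let $\mathbf U$ be admissible with entropy $s$. Let $H,\Pi\in\mathbb R$ satisfy
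$$f(r,s)\ge Hr-\Pi\qquad\text{for all }r>0.\tag{14}$$
Put $\Pi'=\Pi+\frac12\tilde{\mathbf B}\cdot\tilde{\boldsymbol\beta}$ and
$$K_0=\mathcal L(\mathbf U)-\frac{HD}{\tilde W}+\Pi',\qquad K_i=\mathcal L(\mathbf F_i)-\frac{HDv_i}{\tilde W}+\Pi'\tilde v_i-(\tilde{\mathbf v}\cdot\tilde{\mathbf B})B_i .$$
Then
$$|(K_1,K_2,K_3)|\le K_0,\qquad\sqrt\xi\,\big|\mathcal L(\mathbf S)+\tilde{\mathbf v}\cdot\tilde{\mathbf B}\big|\le K_0 .$$

*Proof.* Use the signature $(-,+,+,+)$. Let $u=W(1,\mathbf v)$ be the four-velocity, $b=W(\mathbf v\cdot\mathbf B,\boldsymbol\beta)$ the magnetic four-vector, and $\boldsymbol{\mathcal E}=-\mathbf v\times\mathbf B$ the electric field. The dual Faraday tensor $\mathsf F^{\mu\nu}=u^\mu b^\nu-b^\mu u^\nu$ has components $\mathsf F^{0i}=B_i$ and $\mathsf F^{ij}=v_iB_j-B_iv_j$.

Let $T_{\rm f}$ and $T_{\rm em}$ be the fluid and Maxwell stress-energy tensors. Comparing components shows that $\tilde W(K_0,K_1,K_2,K_3)=X+Y$, where
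$$X^\mu=-T_{\rm f}^{\mu\nu}\tilde u_\nu-H\rho u^\mu+\Pi\tilde u^\mu,\qquad Y^\mu=-T_{\rm em}^{\mu\nu}\tilde u_\nu-\mathsf F^{\mu\nu}\tilde b_\nu+\tfrac12\tilde b^\nu\tilde b_\nu\,\tilde u^\mu .$$

*First inequality.* It suffices to show that $X$ and $Y$ lie in the closed future light cone. We may check this in the rest frame of $\tilde u$. With all quantities measured in that frame,
$$Y=\Big(\tfrac12|\boldsymbol{\mathcal E}|^2+\tfrac12|\mathbf B-\tilde{\mathbf B}|^2,\ \ \boldsymbol{\mathcal E}\times(\mathbf B-\tilde{\mathbf B})\Big),\tag{15}$$
which lies in the cone. Also
$$X=\big(wW^2-p-H\rho W+\Pi,\ \ (wW^2-H\rho W)\mathbf v\big).$$
Put $\lambda=W(1\pm|\mathbf v|)$, so that $W\lambda=(1+\lambda^2)/2$. By (2) and (14),
$$X^0\pm(wW^2-H\rho W)|\mathbf v|=e+\tfrac12w(\lambda^2-1)-H\lambda\rho+\Pi\ge f(\lambda\rho,s)-H\lambda\rho+\Pi\ge0 .$$
So $X$ lies in the cone too.

*Second inequality.* Return to the original frame, and write $\delta$ for a quantity minus its reference value. Applying (14) and (2) with $\lambda=W/\tilde W$ gives
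$$X^0/\tilde W=\xi(1-\mathbf v\cdot\tilde{\mathbf v})-p-H\lambda\rho+\Pi\ge\xi(1-\mathbf v\cdot\tilde{\mathbf v})-\tfrac12w(1+\lambda^2)=\tfrac12\xi|\delta\mathbf v|^2 .$$
Formula (15) says that $Y$ is the Maxwell stress-energy tensor of the difference field contracted with $-\tilde u$. This statement is covariant. So, with $\mathbf Z=\delta\mathbf B-\tilde{\mathbf v}\times\delta\boldsymbol{\mathcal E}$,
$$Y^0/\tilde W=\tfrac12|\delta\boldsymbol{\mathcal E}|^2+\tfrac12|\delta\mathbf B|^2-\tilde{\mathbf v}\cdot(\delta\boldsymbol{\mathcal E}\times\delta\mathbf B)\ge\tfrac12|\mathbf Z|^2 .$$
Finally, $\mathbf v\cdot\boldsymbol\beta=\mathbf v\cdot\mathbf B$ and $\boldsymbol\beta=\mathbf B-\mathbf v\times\boldsymbol{\mathcal E}$. Hence
$$\mathcal L(\mathbf S)+\tilde{\mathbf v}\cdot\tilde{\mathbf B}=\delta\mathbf v\cdot\delta\boldsymbol\beta=\delta\mathbf v\cdot\mathbf Z .$$
The claim follows from $\sqrt\xi\,|\delta\mathbf v||\mathbf Z|\le\frac12\xi|\delta\mathbf v|^2+\frac12|\mathbf Z|^2$. $\square$

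**Proof of Theorem 4.** First, $\bar D=\sum(\alpha_j-\mathbf n_j\cdot\mathbf v_j)D_j>0$. Put $\sigma=\min s_j$. On the trial curve of $\bar{\mathbf U}$, consider the equation
$$\xi=\bar D^2f_\rho(\rho(\xi),\sigma)/\rho(\xi).$$
Its right side is continuous, positive and nonincreasing. If $\xi_a>0$, it tends to infinity at $\xi_a$, since $\rho\to0$ there and $f_\rho\ge h_0$. So the equation has a solution. This gives a physical state with entropy $\sigma$ and conserved vector $\tilde{\mathbf U}=(\bar D,\bar{\mathbf m},\bar{\mathbf B},\tilde E)$.

Take this state as the reference, with $H=\tilde h$ and $\Pi=\tilde p$. Condition (14) holds for every $\mathbf U_j$, because $f(r,s_j)\ge f(r,\sigma)\ge\tilde hr-\tilde p$ by convexity. Lemma 3 and (5) give, for each $j$,
$$\alpha_jK_0-\mathbf n_j\cdot(K_1,K_2,K_3)-d_j\big(\mathcal L(\mathbf S)+\tilde{\mathbf v}\cdot\tilde{\mathbf B}\big)\ge0 .$$
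Sum over $j$. By (5), the terms in $\Pi'\tilde{\mathbf v}$ and in $\tilde{\mathbf v}\cdot\tilde{\mathbf B}$ cancel, leaving
$$\mathcal L(\bar{\mathbf U})-\tilde h\bar D/\tilde W+\Pi'\ge0.\tag{16}$$
The same expression vanishes at $\tilde{\mathbf U}$, where $X=Y=0$. Hence $\bar E\ge\tilde E$.

By (7), the trial curve of $\bar{\mathbf U}$ is that of $\tilde{\mathbf U}$ with $e$ raised and $p$ lowered by $\bar E-\tilde E$. By Lemma 2 for $\tilde{\mathbf U}$, all its states lie in $\mathcal D$ and have $s\ge\sigma$, and every $p\ge0$ occurs. Since $G(0)\le0$ and $G(p)\to\infty$, the function $G$ has a zero. So $\bar{\mathbf U}$ is admissible and $\bar s\ge\sigma$.

To prove (6), take the true state of $\bar{\mathbf U}$ as the reference. A supporting plane of $e$, as a function of $(\rho,\rho\phi)$, at this state has the form
$$f(r,s)\ge\big[\bar h+T(\phi(s)-\phi(\bar s))\big]r-\bar p .$$
Here $T>0$, because $f$ is strictly increasing in $s$. Apply Lemma 3 to $\mathbf U_j$ with $H=\bar h+T(\phi(s_j)-\phi(\bar s))$ and $\Pi=\bar p$, and sum as before. The left side of (16) is now zero. What remains is
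$$-\frac T{\bar W}\sum_j(\alpha_j-\mathbf n_j\cdot\mathbf v_j)D_j\big(\phi(s_j)-\phi(\bar s)\big)\ge0,$$
which is (6). $\square$

### Consequences for schemes

Consider a cell of a polytopal mesh, with face quadrature points indexed by $k$. At each point let $\boldsymbol\nu_k$ be the outward unit normal, and $\mathbf U_k^-,\mathbf U_k^+$ the inner and outer traces. Put $[B]_k=\boldsymbol\nu_k\cdot(\mathbf B_k^+-\mathbf B_k^-)$. Let $\mu_k>0$ be $\Delta t$ times the quadrature weight, divided by the cell volume.

In the locally divergence-free finite volume and discontinuous Galerkin framework of [14],
$$\sum\mu_k\boldsymbol\nu_k=0,\qquad\sum\mu_k\boldsymbol\nu_k\cdot\mathbf B_k^-=0 .$$
The cell average $\mathbf U^{\rm old}$ is a convex combination of point values, with weight $\omega_k>0$ on $\mathbf U_k^-$. A forward Euler step is
$$\mathbf U^{\rm new}=\mathbf U^{\rm old}-\sum_k\frac{\mu_k}2\Big(\boldsymbol\nu_k\cdot\big(\mathbf F(\mathbf U_k^-)+\mathbf F(\mathbf U_k^+)\big)-\mathbf U_k^++\mathbf U_k^-+[B]_k\,\mathbf S(\mathbf U_k^-)\Big).$$

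**Corollary.** Fix a causal EOS. Suppose all these point values and traces are admissible with $s\ge\sigma$, and
$$\mu_k\Big(1+\frac{|[B]_k|}{2\sqrt{\xi_k^-}}\Big)\le\omega_k\qquad\text{for all }k.$$
Then $\mathbf U^{\rm new}$ is admissible with $s\ge\sigma$. Under the extra hypotheses of Theorem 4, it satisfies the fully discrete entropy inequality (6).

*Proof.* Apply Theorem 4 with
$$(\alpha,\mathbf n,d)=\big(\tfrac{\mu_k}2,\ \tfrac{\mu_k}2\boldsymbol\nu_k,\ 0\big)\ \text{ for }\mathbf U_k^+,\qquad(\alpha,\mathbf n,d)=\big(\omega_k-\tfrac{\mu_k}2,\ \tfrac{\mu_k}2\boldsymbol\nu_k,\ \tfrac{\mu_k}2[B]_k\big)\ \text{ for }\mathbf U_k^- .$$
The other point values keep their weights and have $\mathbf n=0$, $d=0$. $\square$

If $\sum\mu_k[B]_k=0$, the same proof with $d=0$ covers the conservative scheme without the $\mathbf S$ term, under $\mu_k\le\omega_k$.

Since $\{s\ge\sigma\}$ is convex, the Zhang–Shu scaling limiter used in [14] restores the pointwise hypothesis after each step. Strong-stability-preserving time integrators inherit the invariance. Thus, for every causal EOS, each vector that such a scheme sends to the recovery routine is admissible, and Theorem 1 applies to it.

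## 8. Two questions left open in [1]

The general EOS of [1] is a function $h=\mathcal H(\rho,p)$, with inverse $p=\mathcal P(\rho,h)$, such that
$$\mathcal H\ge\sqrt{1+p^2/\rho^2}+p/\rho,\qquad\mathcal H\,(1/\rho-\mathcal H_p)<\mathcal H_\rho<0,\qquad\mathcal H(\rho,0^+)=1.\tag{17}$$
We take $\mathcal H\in C^1$ and data whose true pressure is positive.

**The Newman–Hamlin iteration always converges.** Without Aitken acceleration, the method of [7] iterates $\Psi(p)=\mathcal P(\rho(p),h(p))$. Its convergence is listed as unproved in [1].

By [12, 13], as recalled in [1, Section 3], the trial state with $h=1$ has negative pressure. So $\Psi$ is defined and positive on $[0,\infty)$. Lemma 1 and (17) give
$$\Psi'=\frac{1/\rho-\kappa\mathcal H_\rho/\mathcal H}{\mathcal H_p}\in(0,1).$$
Hence, from every $p_0\ge0$, the iteration converges monotonically to $p_*$ through physical states.

**The Newton method of [1] can fail under (17).** The shape condition in the general-EOS theorem of [1] cannot simply be dropped. Take $\mathcal P=\rho\,\Theta(h)$ with $\Theta(1)=0$ and $\Theta$ unbounded. Then (17) reads
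$$\Theta\le\frac{h^2-1}{2h},\qquad0<\Theta'<1-\frac\Theta h .$$
Start from the $\gamma=4/3$ law $\Theta=(h-1)/4$. Modify it smoothly near $h=1.1$ and $h=1.2$, keeping the values at those two points. Arrange that $\Theta'(1.1)=\frac34$, $\Theta'(1.2)=\frac12$ and $0<\Theta'\le\frac34$ everywhere. If the neighbourhoods are small, (17) still holds.

Take $D=1$, $\mathbf m=\mathbf B=0$ and $E=1.1$. The residual of [1] is $\mathcal F(\xi)=\xi-\Theta(\xi)-1.1$. Its first candidate $\xi_d=(2.2+\sqrt{1.84})/3$ lies in $(1.18,1.2)$, so $\mathcal F(\xi_d)>0$. The prescribed initial guess is therefore $\xi_c=1.1$. But
$$\mathcal F(1.1)=-0.025,\quad\mathcal F'(1.1)=\tfrac14,\qquad\mathcal F(1.2)=0.05,\quad\mathcal F'(1.2)=\tfrac12 .$$
Newton's method cycles between $1.1$ and $1.2$ forever.

## 9. Scope

All results are in exact arithmetic; rounding errors are not analysed, and no numerical experiments are reported. A tabulated EOS is covered if it is interpolated and extended so that (E1)–(E3) hold. Theorems 1–3 apply pointwise in any spacetime, while the schemes of Section 7 are for flat spacetime. As in [14], the $\mathbf S$ term is non-conservative. I make no claim about the order of accuracy after limiting.
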